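\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LD}{\mathrm{LD}(\mathfrak{K})}
\newcommand{\HS}{\mathrm{HS}(\mathfrak{K})}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\res}[1]{{\restriction_{#1}}}

\title[Learning structures by enumeration]{Learning algebraic structures by enumeration:\\ a short proof of the $E_0$ characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazhenov, Cipriani, and San Mauro showed that a countable family of structures
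can be learned in the limit exactly when isomorphism on its learning domain
reduces continuously to $E_0$. We give a self-contained proof of a few lines. A
reduction to $E_0$ takes only countably many values on the learning domain, and
once these are listed, the learner can simply bet on the first value that is
still possible. With closed sets in place of points, the same argument covers
$E_1$ and $E_2$, and shows that $Z_0$ has no more learning power than $E_3$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to show how little is needed to prove the theorem that
links the learning of countable structures with descriptive set theory.

\smallskip

In the model of inductive inference of Gold~\cite{Gol67} and
Putnam~\cite{Put65}, a \emph{learner} reads an infinite stream of data and may
revise its opinion finitely often. Fokina, K\"otzing, and San
Mauro~\cite{FKSM19}, and then Bazhenov, Fokina, and San Mauro~\cite{BFSM20},
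carried this model over to algebraic structures. The data now describe a copy of
an unknown member of a countable family $\K$, and the learner has to find out
which member it is.

Bazhenov, Cipriani, and San Mauro~\cite[Theorem~3.1]{BCSM23} proved that
\emph{$\K$ is learnable exactly when isomorphism between copies of its members
reduces continuously to $E_0$}, the relation of equality modulo finitely many
bits. This result is the basis of a hierarchy of learning problems, which has
since been developed in \cite{BCJ24,CMSM25}. Passing from a learner to a
reduction takes one line, and the work lies in the converse. There, the original
proof represents the reduction $\Gamma$ by an oracle machine and measures, stage
by stage, how similar its output is to each of a sequence of target reals. The
learner is steered by two further parameters, and both its construction and its
verification split into three cases.

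A shorter route can be assembled from the literature. The connection between
learning in the limit and $\mathbf{\Sigma}^0_2$ sets is classical (see, e.g.,
\cite{Kel96,BGS16}). Closest to this note is the work of Rossegger, Slaman, and
Steifer~\cite[Section~2]{RSS25}, whose learners are sequences of continuous
functions on a Polish space. They show that $\mathbf{\Sigma}^0_2$ equivalence
relations are learnable in their sense, and observe that, non-uniformly, so are
relations with countable classes. They quote the above theorem without reproving
it, but it can be derived from their arguments. One fixes a representative of
each relevant $E_0$-class, searches by stages through the pairs formed by a
class and a witness for membership in it, composes the resulting guesses with
$\Gamma$, and converts them into a function on finite strings.

\smallskip

The proof in Section~3 dispenses with these steps, for two reasons:
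\begin{enumerate}
\item The learner identifies the real $\Gamma(\cS)$ itself, rather than its
$E_0$-class. The relation $E_0$ serves only to show that there are countably
many candidates. No representatives, witnesses, or $\mathbf{\Sigma}^0_2$
definitions are needed.
\item The conjecture on a string is given by a single minimum, taken over the
structures extending that string. So $\Gamma$ is never approximated, and nothing
is built by stages. Convergence comes down to the fact that finite sets are
closed.
\end{enumerate}
Choosing the first candidate that is not yet excluded is Gold's
\emph{identification by enumeration}~\cite{Gol67}, and the relevance of
countable classes was noticed in \cite{RSS25}. We claim no new learning
principle: the simplification lies in applying Gold's rule directly to the range
of the reduction. For the easy implication we keep the argument of
\cite{BCSM23}.

Section~4, on which the main proof does not depend, applies the same reasoning
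to other equivalence relations. It recovers the results of \cite{BCSM23} on
$E_1$ and $E_2$ (Theorem~\ref{thm:Fsigma}) and answers a question raised there
about $Z_0$ (Theorem~\ref{thm:Z0}).

\section{Preliminaries}

Only elementary topology is assumed. All references to the text of
\cite{BCSM23} and \cite{RSS25} are to the arXiv versions.

\subsection*{Reals and the Cantor space}
A \emph{real} is an element of $2^\omega$. We write $\alpha\res{s}$ for the
string formed by the first $s$ bits of $\alpha$, and $[\sigma]$ for the set of
reals that extend the string $\sigma$. The space $2^\omega$ has the product
topology. Thus its finite subsets are closed, and every neighborhood of $\alpha$
contains $[\alpha\res{s}]$ for all large $s$.

\subsection*{The relation $E_0$}
Two reals are $E_0$-equivalent if they differ in finitely many bits. Since
$\omega$ has countably many finite subsets, every $E_0$-class is countable.

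\subsection*{Structures}
We fix a countable signature. Structures have domain $\omega$, and each is
identified with the real that codes its atomic diagram. A \emph{family} is a
finite or countably infinite set of pairwise nonisomorphic structures. Its
members need not be computable.

\subsection*{The learning framework}
We work with the notion of learning used in \cite{BCSM23}.

\begin{defn}
Let $\K$ be a family.
\begin{itemize}
\item The \emph{learning domain} $\LD\subseteq 2^\omega$ consists of the
structures isomorphic to some member of $\K$.
\item The \emph{hypothesis space} is the set of symbols
$\HS:=\{\code{\cA}:\cA\in\K\}\cup\{?\}$.
\item A \emph{learner} is an arbitrary function $\M\colon 2^{<\omega}\to\HS$.
\item $\M$ \emph{learns} $\K$ if, whenever $\cS\cong\cA\in\K$, we have
$\M(\cS\res{s})=\code{\cA}$ for all large $s$.
\end{itemize}
The family is \emph{learnable} if such an $\M$ exists.
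\end{defn}

In a finite relational signature, one may prefer to let $\cS\res{s}$ record the
finitely many atomic facts about $0,\dots,s$. The proofs below are valid under
this reading as well.

\section{A short proof of the characterization of learnability}

\begin{thm}[Bazhenov, Cipriani, San Mauro]\label{thm:main}
A family $\K$ is learnable if and only if some continuous
$\Gamma\colon 2^\omega\to 2^\omega$ satisfies
\begin{equation}\label{eq:red}
\cS\cong\cT\ \Leftrightarrow\ \Gamma(\cS)\mathrel{E_0}\Gamma(\cT)
\qquad\text{for all }\cS,\cT\in\LD.
\end{equation}
\end{thm}

\begin{proof}
$(\Leftarrow)$: By \eqref{eq:red}, $\Gamma$ maps $\LD$ into countably many
$E_0$-classes, each of which is countable. So we can list the values of $\Gamma$
on $\LD$, without repetitions, in a finite or infinite sequence
$\gamma_0,\gamma_1,\dots$. Say that $\cS\in\LD$ has \emph{rank} $n$ if
$\Gamma(\cS)=\gamma_n$. By \eqref{eq:red} again, structures of equal rank are
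isomorphic.

\smallskip\noindent\textbf{Construction.}
Let $\M(\sigma)$ name the isomorphism type of the structures of least rank in
$\LD\cap[\sigma]$. If this set is empty, let $\M(\sigma):={?}$.

\smallskip\noindent\textbf{Verification.}
Let $\cS\in\LD$ have rank $n$. The finite set $\{\gamma_k:k<n\}$ is closed and
does not contain $\Gamma(\cS)$. By continuity, for all large $s$, no element of
$[\cS\res{s}]$ is mapped into it. For such $s$, the structure $\cS$ itself has
least rank in $\LD\cap[\cS\res{s}]$, so $\M(\cS\res{s})$ is correct.

\medskip

$(\Rightarrow)$: Let $\M$ learn $\K$. Choose pairwise $E_0$-inequivalent reals
$\rho_h$, for $h\in\HS$, say the characteristic functions of pairwise disjoint
infinite sets. Put
\[
\Gamma(\alpha)(s):=\rho_{\M(\alpha\res{s})}(s).
\]
Each bit of $\Gamma(\alpha)$ depends on finitely many bits of $\alpha$, so
$\Gamma$ is continuous. If $\cS\cong\cA\in\K$, then $\Gamma(\cS)$ agrees with
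$\rho_{\code{\cA}}$ from some point on. This gives \eqref{eq:red}.
\end{proof}

The proof is complete, and we add three comments on it.

\begin{remark}\label{rem:countable}
The learner needs only a map, continuous on $\LD$, which takes countably many
values there and never gives the same value to nonisomorphic structures. The
values may lie in any space whose finite subsets are closed. In particular, the
proof also covers the convention of \cite{BCJ24}, where reductions are defined
only on $\LD$ and take values in $\omega^\omega$.
\end{remark}

\begin{remark}
The theorem does not ask for an effective learner, but the method supplies one.
Suppose that $\K=(\cA_i)_i$ is nonempty and that a machine with oracle $X$
computes $\Gamma$. Arrange all finite variants of the reals $\Gamma(\cA_i)$ in
one list, each labelled by its $i$. Given $\sigma$, run the machine on $\sigma$
for $|\sigma|$ steps, and return the label of the first real in the list that
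extends the output so far. Such a real exists because $E_0$-classes are dense.
Along $\cS\in\LD$, the finitely many reals preceding the first occurrence of
$\Gamma(\cS)$ are eventually discarded, so this learner succeeds. Like the
original one, it is computable from $X\oplus\bigoplus_i\Gamma(\cA_i)$.
\end{remark}

\begin{remark}
It matters that points are ranked, and not classes. The rule displayed for
countable relations in \cite[Section~2.1]{RSS25} enumerates the $i$th class as
$(y_{i,j})_{j\in\omega}$. At stage $n$, it returns the least $i<n$ such that
some $y_{i,j}$ with $j<n$ shares its first $n$ bits with the input. For $E_0$,
this can fail if the enumerations are arbitrary. Indeed, if classes $0$ and $1$
are those of $0^\infty$ and $1^\infty$, and $y_{0,2k}=1^{2k+2}0^\infty$, then on
input $1^\infty$ the rule returns $0$ at every stage $n\geq1$. Searching through
pairs, as in the $\mathbf{\Sigma}^0_2$ argument of the same paper, removes the
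problem. With a single list of points it does not arise.
\end{remark}

\section{When closed sets replace points}

Following \cite{BCSM23}, call $\K$ \emph{$E$-learnable} if some continuous
$\Gamma\colon2^\omega\to2^\omega$ satisfies \eqref{eq:red} with the equivalence
relation $E$ in place of $E_0$. When $E$ has uncountable classes, we may be
unable to list the values of $\Gamma$, but we can often list closed sets that
cover them. This gives a form of the classical $\mathbf{\Sigma}^0_2$ criterion
(cf.\ \cite{Kel96,BGS16,RSS25}).

\begin{lemma}\label{lem:closed}
Let $\Gamma\colon2^\omega\to2^\omega$ be continuous, and let $f$ map $\LD$ into
a nonempty set $H$. Suppose that $\Gamma(\LD)$ is covered by closed sets
$C_0,C_1,\dots$ such that $f$ is constant on each $\LD\cap\Gamma^{-1}(C_n)$.
Then there is $\M\colon2^{<\omega}\to H$ such that every $\cS\in\LD$ satisfies
$\M(\cS\res{s})=f(\cS)$ for all large $s$.
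\end{lemma}

\begin{proof}
Let the rank of $\cS\in\LD$ be the least $n$ with $\Gamma(\cS)\in C_n$. Let
$\M(\sigma)$ be the common value of $f$ on the structures of least rank in
$\LD\cap[\sigma]$, or any element of $H$ if there are none. If $\cS$ has rank
$n$, then the closed set $\bigcup_{k<n}C_k$ does not contain $\Gamma(\cS)$. By
continuity, $\cS$ has least rank in $\LD\cap[\cS\res{s}]$ for all large $s$.
\end{proof}

\subsection{$E_1$- and $E_2$-learning}
Fix a pairing bijection, and let $\alpha^{[k]}(s):=\alpha(\langle k,s\rangle)$.
We have $\alpha\mathrel{E_1}\beta$ when $\alpha^{[k]}=\beta^{[k]}$ for all large
$k$, and $\alpha\mathrel{E_2}\beta$ when
$\sum_{k:\,\alpha(k)\neq\beta(k)}1/(k+1)$ is finite. The next statement contains
the nontrivial directions of \cite[Theorems~4.1 and~4.2]{BCSM23}. It can also be
deduced from \cite[Section~2.1]{RSS25}.

\begin{thm}\label{thm:Fsigma}
If every $E$-class is a countable union of closed sets, then every $E$-learnable
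family is learnable. This applies to $E_1$ and $E_2$.
\end{thm}

\begin{proof}
Let $\Gamma$ witness that $\K$ is $E$-learnable. For each $\cA\in\K$, write the
$E$-class of $\Gamma(\cA)$ as a countable union of closed sets. Apply
Lemma~\ref{lem:closed} to all these sets, with $f(\cS):=\code{\cA}$ for
$\cS\cong\cA$. Finally, the $E_1$-class and the $E_2$-class of $\beta$ are,
respectively, the unions over $m\in\omega$ of the closed sets
\[
\{\alpha:(\forall k\geq m)\ \alpha^{[k]}=\beta^{[k]}\}
\quad\text{and}\quad
\Big\{\alpha:\sum_{k:\,\alpha(k)\neq\beta(k)}\tfrac{1}{k+1}\leq m\Big\}.
\qedhere
\]
\end{proof}

\subsection{$Z_0$-learning}
Let $d_s(\alpha,\beta)$ be the proportion of the numbers $i\leq s$ for which
$\alpha(i)\neq\beta(i)$. We have $\alpha\mathrel{Z_0}\beta$ when
$d_s(\alpha,\beta)\to0$, and $\alpha\mathrel{E_3}\beta$ when
$\alpha^{[k]}\mathrel{E_0}\beta^{[k]}$ for every $k$. It is noted in
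\cite[Section~6.1]{BCSM23} that $E_3$-learnable families are $Z_0$-learnable,
and the converse is left open. We are not aware of an earlier proof of it.

\begin{thm}\label{thm:Z0}
Every $Z_0$-learnable family is $E_3$-learnable.
\end{thm}

\begin{proof}
Let $\Gamma$ witness that $\K$ is $Z_0$-learnable. We may assume that $\K$ has
at least two members, as otherwise a constant map suffices. Each $d_s$ is a
pseudometric, so
\[
\delta(\cS,\cT):=\limsup_s d_s(\Gamma(\cS),\Gamma(\cT))
\]
is a pseudometric on $\LD$. It vanishes exactly on isomorphic pairs, and hence
depends only on the isomorphism types of its arguments.

Fix distinct $\cA,\cB\in\K$. Since $\K$ is countable, there is a number $r$ with
$0<r<\delta(\cA,\cB)$ which is not a value of $\delta(\cA,\cdot)$. Put
$f(\cS):=0$ if $\delta(\cA,\cS)<r$, and $f(\cS):=1$ otherwise. Then $f$ is
invariant under isomorphism, and $f(\cA)\neq f(\cB)$. For $\cD\in\K$ and
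$m\in\omega$, let $\varepsilon_{\cD}:=\frac12|\delta(\cA,\cD)-r|>0$ and
\[
C_{\cD,m}:=\{\alpha:(\forall s\geq m)\
d_s(\alpha,\Gamma(\cD))\leq\varepsilon_{\cD}\}.
\]
These countably many sets are closed, and $\Gamma$ maps each copy of $\cD$ into
some $C_{\cD,m}$. Moreover, if $\cS\in\LD$ and $\Gamma(\cS)\in C_{\cD,m}$, then
\[
|\delta(\cA,\cS)-\delta(\cA,\cD)|\leq\delta(\cS,\cD)\leq\varepsilon_{\cD},
\]
so $f(\cS)=f(\cD)$. Thus Lemma~\ref{lem:closed} gives a function
$\M\colon2^{<\omega}\to\{0,1\}$ that converges to $f$ on $\LD$.

Do this for all distinct $\cA,\cB\in\K$, and list the resulting functions as
$(f_k,\M_k)_{k\in\omega}$, with repetitions if necessary. Define a continuous map
$\Psi$ by
\[
\Psi(\alpha)(\langle k,s\rangle):=\M_k(\alpha\res{s}).
\]
For $\cS\in\LD$, the column $\Psi(\cS)^{[k]}$ is eventually constant with value
$f_k(\cS)$. So, for $\cS,\cT\in\LD$, we have $\Psi(\cS)\mathrel{E_3}\Psi(\cT)$
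exactly when $f_k(\cS)=f_k(\cT)$ for every $k$, that is, exactly when
$\cS\cong\cT$.
\end{proof}

\section{Conclusions}

A reduction to $E_0$ yields a learner because it takes countably many values on
the learning domain. Indeed, by Theorem~\ref{thm:main} and
Remark~\ref{rem:countable}, a family is learnable exactly when some continuous
map from its learning domain to $2^\omega$ has countable range and separates
nonisomorphic structures. The version of the argument for closed sets shows that
$Z_0$ and $E_3$ learn the same countable families. Consequently, the syntactic
characterization of $E_3$-learnability in \cite[Theorem~5.4]{BCSM23} also
characterizes $Z_0$-learnability, which supplies one of the characterizations
requested at the end of that paper.

\end{document}
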